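\documentclass[11pt]{article}
\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\ISigma}{\textnormal{I}\Sigma}
\newcommand{\IDelta}{\textnormal{I}\Delta}
\newcommand{\BSigma}{\textnormal{B}\Sigma}
\newcommand{\CARD}{\textnormal{CARD}}
\newcommand{\GPHP}{\textnormal{GPHP}}
\newcommand{\UN}{\textnormal{UN}}
\newcommand{\RAM}{\textnormal{RAM}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\Valid}{\textnormal{Valid}}
\newcommand{\val}{\textnormal{val}}
\newcommand{\cf}{\textnormal{cf}}
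\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}

\title{Disintegration of predicates and the theory of $\kappa$-like models of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for a singular cardinal $\kappa$, every $\kappa$-like structure in a finite language is definable in a $\kappa$-like model of an arbitrarily large finite fragment of Peano Arithmetic. We apply this to Kaye's problem of axiomatising the theory of $\kappa$-like models of arithmetic. That theory is computably equivalent to the theory of all $\kappa$-like structures, and it detects whether $\kappa$ is a strong limit. In particular, no computable list of axioms can be proved in $\ZFC$ to axiomatise it for $\kappa=\aleph_\omega$.

We also prove in $\ZFC$ that the generalised pigeonhole principle does not axiomatise this theory for any $\kappa$, and that it is strictly stronger than the full cardinality scheme.
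\end{abstract}

\section{Introduction}

A model of arithmetic is $\kappa$-like if it has $\kappa$ elements and each of them has fewer than $\kappa$ predecessors. Such models satisfy some first-order principles merely because of their size. For an uncountable cardinal $\kappa$, let $\Th_\kappa$ be the set of sentences true in all $\kappa$-like models of $\IDelta_0+\exp$.

For regular $\kappa$, this theory is well understood. A $\kappa$-like model then satisfies the whole collection scheme, which together with $\IDelta_0$ yields Peano Arithmetic ($\PA$). Conversely, by the MacDowell--Specker theorem, every completion of $\PA$ has a $\kappa$-like model. Thus $\Th_\kappa$ is exactly $\PA$. The singular case is different. Kaye \cite{kaye-constructing} showed that for singular $\kappa$ and $n\geq 1$, every model of $\BSigma_n+\exp+\neg\ISigma_n$ is elementarily equivalent to a $\kappa$-like model.

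The problem of finding axioms for $\Th_\kappa$ goes back to Kaye \cite{kaye-theory}, who identified several combinatorial schemes contained in it. Two of them have since been studied in reverse mathematics. The \df{cardinality scheme}, $\CARD$, forbids definable injections of the universe into a bounded set. The \df{generalised pigeonhole principle}, $\GPHP$, provides for each $a$ some $b$ such that $[0,b)$ does not definably inject into $[0,a)$.

By a general theorem of Keisler \cite{keisler}, $\Th_\kappa$ is computably enumerable and independent of $\kappa$ as long as $\kappa$ is a singular strong limit. Belanger, Chong, Wang, Wong and Yang \cite{bcwwy} separated the cardinality scheme, the weak pigeonhole principle and collection for $\Sigma_{n+1}$ formulae, and constructed new singular-like models on the way. Wang \cite{wang} placed $\GPHP$ for $\Sigma_{n+1}$ formulae strictly between the first two of these. To our knowledge, it has remained open whether $\GPHP$ axiomatises $\Th_\kappa$, whether the full scheme $\CARD$ implies $\GPHP$, and whether $\ZFC$ proves that $\Th_\kappa$ is the same for all singular $\kappa$.

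We answer all three questions in the negative. Our main result, Theorem \ref{th_main}, says that for singular $\kappa$, an \emph{arbitrary} $\kappa$-like structure is definable in a $\kappa$-like model of $\ISigma_n$. It follows that $\Th_\kappa$ is exactly as complicated as the theory of all $\kappa$-like structures, and that a single instance of finite Ramsey's theorem belongs to $\Th_\kappa$ if and only if $\kappa$ is a strong limit. Hence Kaye's problem has no solution for $\aleph_\omega$ which could be verified in $\ZFC$. Using the same construction, we then find a scheme which holds in all $\kappa$-like models but does not follow from $\GPHP$, and we separate $\GPHP$ from $\CARD$. Both separations persist over any set of sentences of bounded complexity consistent with $\PA$.

The proof has a parallel in the work of Łełyk and Wcisło \cite{lw} on collection for compositional truth, continued in \cite{wcislo}. They split a non-inductive truth predicate into its sections, which they call its \df{disintegration}. The sections are tame enough to be carried along a chain of end-extensions. The predicate is then reassembled in the resulting $\omega_1$-like model, where collection holds whatever the predicate looks like. Our construction can be described in similar terms, for a predicate which is definable in a model of a fragment of $\PA$. The new point is that the reassembled predicate is again \emph{definable}, and that it recognises exactly which elements were added along the chain. This lets us store arbitrary information in the choice of those elements.

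We rely on several older ideas. Pointwise definable models come from \cite{pariskirby}. Indiscernibles arranged in levels were used to control the sizes of initial segments by Keisler \cite{keisler}, and related constructions of cofinal extensions occur in \cite{parismills,kaye-constructing,bcwwy}. Abramson and Harrington \cite{ah} coded relations in the types of generators of a model of $\PA$. Towsner \cite{towsner} showed that any subset of a countable model of $\ISigma_n$ is definable from an additional predicate which preserves $\Sigma_n$-induction; in our theorem no additional predicate is available. Finally, automorphisms were used to verify $\GPHP$ in \cite{kky}, and our symmetry argument imitates the permutation models of set theory without choice.

\section{Preliminaries}

We collect here our conventions and the known results which we need. General references are \cite{kaye-book} and \cite{hp}.

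\subsection{Arithmetic and coding}

The language of arithmetic is $\{0,1,+,\times,<\}$. We fix primitive recursive codings of finite sets, functions and sequences. Working over $\ISigma_1$, we use primitive recursive functions as if they were terms. Every number $F$ is regarded as a code of a function, with $F(x)=0$ outside its domain, and we assume that $F(x)\leq F$. The code $\tuple{x_1,\ldots,x_k}$ of a sequence is greater than its entries, and $F(x_1,\ldots,x_k)$ stands for $F(\tuple{x_1,\ldots,x_k})$. In a model of $\ISigma_1$, the restriction of a primitive recursive function (with parameters) to a bounded set is coded. We often use this without comment.

Throughout the paper, $n\geq 1$ is an integer and $T$ is a complete consistent extension of $\PA$. We write $T_n$ for the set of $\Pi_{n+2}$ sentences in $T$. This theory proves $\ISigma_n$. Any set of sentences of bounded quantifier complexity which is consistent with $\PA$ follows from $T_n$ for suitable $T$ and $n$.

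\begin{definition}
Let $b\geq 1$.
\begin{itemize}
\item The \df{$b$-pattern} of a tuple $\bar u$ is the set of pairs $(l,l')$ such that $u_l\equiv u_{l'} \pmod b$ and $u_l<u_{l'}$.
\item Tuples $\bar u,\bar v$ of equal length are \df{$b$-similar} if they have the same $b$-pattern and $u_l\equiv v_l \pmod b$ for all $l$.
\item A finite set is \df{$(b,r)$-large} if it has at least $r$ elements in every residue class modulo $b$.
\item A finite set $H$ is \df{$(b,k)$-homogeneous} for $F$ if
\[ \min(F(y,\bar u),b)=\min(F(y,\bar v),b) \]
whenever $y<b$ and $\bar u,\bar v$ are $b$-similar tuples from $H$ of length at most $k$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact_ramsey}
There is a primitive recursive function $R$ with $R(b,k,r)\geq r$ for which $\PA$ proves the following. For every $F$, every $(b,R(b,k,r))$-large set has a $(b,r)$-large subset which is $(b,k)$-homogeneous for $F$.
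\end{fact}

This follows from the product version of finite Ramsey's theorem (\cite{grs}, Section 5.1). That theorem says that if finite sets $H_0,\ldots,H_{b-1}$ are big enough, then any colouring of $\prod_s [H_s]^{k_s}$ with a given number of colours is constant on $\prod_s[H'_s]^{k_s}$ for some $r$-element sets $H_s'\subseteq H_s$. If the $H_s$ are the residue classes of $H$, then each similarity class of tuples from $H$ corresponds to such a product. We colour $\bar u$ with the function $y\mapsto\min(F(y,\bar u),b)$ on $[0,b)$ and apply the theorem once for each similarity class of tuples of length at most $k$. The usual inductive proof yields primitive recursive bounds and can be carried out in $\PA$.

\subsection{Models of arithmetic}

We write $K\prec_m N$ if $K$ is a $\Sigma_m$-elementary substructure of $N$. The following result is classical; see \cite{pariskirby} or \cite{kaye-book}, Section 10.1.

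\begin{theorem}[Paris--Kirby]\label{th_pk}
Let $M\models\PA$ and $c\in M$. The elements of $M$ which are $\Sigma_{n+1}$-definable from $c$ form a substructure $K^{n+1}(M,c)\prec_{n+1}M$.
\end{theorem}

In particular, if $M\models T$, then $K^{n+1}(M,c)\models T_n$. We fix a $\Sigma_{n+1}$ formula $V(e,z,v)$ such that $\PA$ proves that for all $e,z$ there is at most one $v$ with $V(e,z,v)$, and such that for all $M$ and $c$,
\[ K^{n+1}(M,c)=\set{v\in M}{M\models V(e,c,v)\textnormal{ for some } e\in\omega}. \]
Such a formula is obtained from the partial truth predicate for $\Pi_n$ formulae. It says that $v$ is the first coordinate of the least pair $\tuple{v,w}$ for which $(z,v,w)$ satisfies the $e$-th $\Pi_n$ formula.

The notion of a \df{$\kappa$-like} structure makes sense for any structure with a distinguished linear order. We always assume that $\kappa$ is uncountable. If $\kappa$ is singular and $\mu<\kappa$, then some element of a $\kappa$-like order has at least $\mu$ predecessors, since otherwise the order would have at most $\mu+\aleph_0$ elements. Consequently, such an order has a cofinal subset of size $\cf(\kappa)$.

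\subsection{Pigeonhole schemes}

Let $\theta(x,y,p)$ be a formula. We say that $\theta_p$ \df{injects} a set $X$ into $[0,a)$ if for every $x\in X$ there is $y<a$ with $\theta(x,y,p)$, and no $y<a$ is related in this way to two distinct elements of $X$.\footnote{We do not require $\theta_p$ to be single-valued. Whenever we refute a scheme below, we do so with a function. Hence our independence results hold under either convention.}

\begin{definition}
We consider the following schemes, in which $\theta$ and $\zeta$ range over all arithmetical formulae.
\begin{itemize}
\item $\CARD$: there are no $a,p$ such that $\theta_p$ injects the universe into $[0,a)$.
\item $\GPHP$: for every $a$ there is $b$ such that no $\theta_p$ injects $[0,b)$ into $[0,a)$.
\item $\UN$, the \df{union scheme}: there are no $a,r$ such that the sets $X_i=\set{x}{\zeta(x,i,r)}$, $i<a$, cover the universe and for every $i<a$ some $\theta_p$ injects $X_i$ into $[0,a)$.
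\item $\RAM$: for every $a$ there is $b$ such that for every $p$, if $\theta(x,x',y,p)$ defines a colouring of the pairs $x<x'<b$ with colours $y<a$, then this colouring has a monochromatic triangle.
\end{itemize}
\end{definition}

Note that in $\UN$ the parameter $p$ may depend on $i$, and there need not be any definable way of choosing it.

\begin{proposition}\label{prop_schemes}
Every $\kappa$-like model of $\IDelta_0$ satisfies $\UN$. Over $\IDelta_0$, the scheme $\UN$ implies $\GPHP$, and $\GPHP$ implies $\CARD$.
\end{proposition}
\begin{proof}
If $\UN$ fails at $a$, then the model has at most $|[0,a)|^2$ elements, so it is not $\kappa$-like. Clearly, $\GPHP$ implies $\CARD$.

Suppose that $\GPHP$ fails at $a$ in a model of $\IDelta_0$. Then this is not a model of $\PA$, so collection fails in it. Take $a'$ and a formula $\phi$ with parameters such that every $i<a'$ has a witness $y$ for $\phi(i,y)$, but these witnesses cannot be found below a common bound. The sets $X_i=\set{x}{\forall y\leq x\ \neg\phi(i,y)}$, $i<a'$, are bounded and cover the universe. Each of them is injected into $[0,a)$ by the formula witnessing the failure of $\GPHP$, with a suitable parameter. So $\UN$ fails at $\max(a,a')$.
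\end{proof}

\section{The main result}

In this section, we prove the following theorem.

\begin{theorem}\label{th_main}
There is an arithmetical formula $\sigma(z,s)$, depending only on $n$, with the following property. Let $\kappa$ be singular and let $A=(A,R_0,\ldots,R_l)$ be a relational structure which is $\kappa$-like with respect to the order $R_0$. Then there are a $\kappa$-like model $K\models T_n$, an element $c\in K$ and a bijection $h:K\to A$ such that:
\begin{enumerate}
\item For all $i\leq l$ and all tuples $\bar x$ from $K$ of the appropriate length,
\[ A\models R_i(h(\bar x))\quad\textnormal{iff}\quad K\models\sigma(c,\tuple{i,\bar x}). \]
\item For every $a\in A$, the preimage under $h$ of the set of predecessors of $a$ is bounded in $K$.
\end{enumerate}
\end{theorem}

Let us first describe the models from which the construction starts. Take $M\models T$ and a nonstandard $c\in M$, and put $B_0=K^{n+1}(M,c)$. By a \df{base} we mean a structure $(B,c)$ elementarily equivalent to $(B_0,c)$. Every base satisfies $T_n$.

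In any model of $T_n$ with a distinguished element $c$, let $\val(e)$ be the unique $v$ with $V(e,c,v)$, or $0$ if there is none. Let
\[ I=\set{i<c}{\exists y\,\forall e\leq i\ \ \val(e)<y}. \]
Every element of $B_0$ is $\val(e)$ for some standard $e$, so in $B_0$ we have $I=\omega$. It follows that in every base, $I$ is an initial segment closed under successor, and every element is $\val(e)$ for some $e\in I$.

Now consider the predicate
\[ D(e,x,y):\quad e\in I\ \wedge\ \val(e)(x)=y. \]
It is not inductive, since the cut $I$ is definable from it. However, its sections $D_e$ are simply the functions coded in the base, and Ramsey's theorem applies to each of them. The family $\{D_e\}_{e\in I}$ is the disintegration of $D$. An elementary extension of the base may add new indices to $I$. We will therefore keep only the old sections and close our new elements under them.

\begin{definition}
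Let $B$ be a base, let $N\succ B$, and let $Y\subseteq N$ be a set each of whose elements lies below some element of $B$. The \df{hull} of $Y$ is
\[ B[Y]=\set{F(\bar g)}{F\in B,\ \bar g\textnormal{ is a finite tuple from }Y}. \]
\end{definition}

The second part of the next lemma says that $D$ can be definably reassembled in the hull.

\begin{lemma}\label{lem_hull}
Let $K=B[Y]$ be a hull.
\begin{enumerate}
\item $K$ contains $B\cup Y$ and is closed under primitive recursive functions and under the functions coded in $B$. Moreover, $B$ is cofinal in $K$, $K\prec_n N$, $B\prec_{n+1}K$ and $K\models T_n$.
\item Suppose that all elements of $K$ below $c$ belong to $B$. Then the relation defined in $(B,c)$ by a formula $\psi$ is defined in $(K,c)$ by a formula depending only on $\psi$ and $n$.
\end{enumerate}
\end{lemma}

We will take the elements of $Y$ from sets which are homogeneous for all the sections.

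\begin{lemma}\label{lem_sets}
There are formulae, depending only on $n$, which in every base $(B,c)$ define elements $b_j,d_j$ and coded sets $H^m_j$, for $j,m\in I$, such that:
\begin{enumerate}
\item $b_0=c$, and $b_j<d_j<b_{j'}$ for $j<j'$. The elements $b_j$ are cofinal in $B$. Every sequence of length at most $c$ with entries below $d_j$ has its code below $b_{j+1}$.
\item $H^m_j$ is a $(b_j,c)$-large subset of $[b_j,d_j)$, and $H_j^{m'}\subseteq H_j^m$ for $m<m'$.
\item For all $F\in B$ and $j\in I$, there is $m\in I$ such that $H^m_j$ is $(b_j,c)$-homogeneous for $F$.
\end{enumerate}
\end{lemma}

Both lemmata are proved in the Appendix. For the rest of this section, $B$ is a base, $N\succ B$, and $I$ denotes the cut defined in $B$. For $j\in I$, let
\[ P_j=\set{u\in N}{N\models u\in H^m_j\textnormal{ for all } m\in I}. \]
These sets are pairwise disjoint. If $u\in P_j$, we call $j$ the \df{level} of $u$, and we call the remainder $u\bmod b_j$ its \df{label}. For $Y\subseteq\bigcup_j P_j$, the notation $Y_j$, $Y_{<j}$, $Y_{\leq j}$ refers to the elements of the indicated levels.

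By the first item of Lemma \ref{lem_sets}, a finite tuple of elements of levels smaller than $j$ has its code below $b_j$. Hence every element of $B[Y_{\leq j}]$ has the form
\begin{equation}\label{eq_form}\tag{$*$}
F(y,\bar u),\quad\textnormal{where } F\in B,\ y<b_j\textnormal{ codes a tuple from }Y_{<j},\textnormal{ and }\bar u\textnormal{ is from }Y_j.
\end{equation}

\begin{lemma}\label{lem_reduce}
Let $F\in B$ and $j\in I$, and let $\tau$ be a pattern of tuples of standard length $k$. There is $G\in B$ such that
\[ \min(F(y,\bar u),b_j)=G(y,\bar s) \]
whenever $y\in N$, $y<b_j$, and $\bar u$ is a $k$-tuple from $P_j$ with $b_j$-pattern $\tau$ and labels $\bar s$.
\end{lemma}
\begin{proof}
Let $H=H^m_j$ be $(b_j,c)$-homogeneous for $F$. In $B$, for $y,\bar s<b_j$, define $G(y,\bar s)$ as $\min(F(y,\bar v),b_j)$, where $\bar v$ is the first tuple from $H$ with remainders $\bar s$ and pattern $\tau$. If there is no such tuple, let the value be $0$. This function is coded in $B$. Its definition and the homogeneity of $H$ transfer to $N$. There, the tuple $\bar v$ corresponding to the labels of $\bar u$ exists and is $b_j$-similar to $\bar u$.
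\end{proof}

\begin{definition}
A set $Y\subseteq\bigcup_{j\in I}P_j$ is \df{grounded} if the set of levels of its elements is well ordered and, for each $j$, the labels of the elements of $Y_j$ belong to $B[Y_{<j}]$.
\end{definition}

We now come to the central lemma. It says that a level adds nothing below the point where it starts, and that the hull contains no elements of the sets $P_j$ other than those we put there.

\begin{lemma}\label{lem_key}
Let $Y$ be grounded and let $K=B[Y]$. Then for every $j\in I$:
\begin{enumerate}
\item Every element of $K$ below $b_j$ belongs to $B[Y_{<j}]$.
\item $K\cap P_j=Y_j$.
\end{enumerate}
Moreover, the sets $B$ and $I$, the function $j\mapsto b_j$ and the relation $u\in Y_j$ are defined in $(K,c)$ by formulae depending only on $n$.
\end{lemma}
\begin{proof}
Let $x\in K\setminus B$ and $x<b_j$. Among the levels of elements of $Y$, let $i$ be the least such that $x\in B[Y_{\leq i}]$. Suppose that $i\geq j$. Write $x=F(y,\bar u)$ as in \eqref{eq_form}, for the level $i$. Since $x<b_i$, Lemma \ref{lem_reduce} gives $G\in B$ with $x=G(y,\bar s)$, where $\bar s$ are the labels of $\bar u$. Both $y$ and $\bar s$ lie in $B[Y_{<i}]$, so $x$ lies there too. Only finitely many elements of $Y_{<i}$ are needed to generate $x$, which contradicts the minimality of $i$. Hence $i<j$, and the first item follows.

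For the second item, let $x\in K\cap P_j$. Then $x<b_{j+1}$, so by the first item $x=F(y,\bar u)$ as in \eqref{eq_form}. Suppose that $x$ is not an entry of $\bar u$. Take $F'\in B$ such that, for arguments below $d_j$, the value $F'(y,\bar v,z)$ is $1$ if $F(y,\bar v)=z$ and is $0$ otherwise. Let $H=H_j^m$ be $(b_j,c)$-homogeneous for $F'$.

In $N$, the residue class of $x$ contains infinitely many elements of $H$. We can therefore move those entries of $(\bar u,x)$ which lie in this class, preserving their order, so as to leave two possible positions for $x$. This gives $\bar v,z,z'$ in $H$, with $z\neq z'$, such that both $(\bar v,z)$ and $(\bar v,z')$ are $b_j$-similar to $(\bar u,x)$. By homogeneity, $F(y,\bar v)=z$ and $F(y,\bar v)=z'$, which is absurd. So $x$ is an entry of $\bar u$, and $x\in Y_j$.

Finally, the first item for $j=0$ shows that $K$ has no new elements below $c$. By Lemma \ref{lem_hull}, the sets $B$ and $I$ and the functions $j\mapsto b_j$ and $(j,m)\mapsto H^m_j$ are uniformly definable in $(K,c)$. By the second item, $u\in Y_j$ holds if and only if $K\models u\in H^m_j$ for all $m\in I$.
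\end{proof}

We can now prove the theorem. We cut the diagram of $A$ into bounded pieces, and we record each piece in the labels of one level.

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\lambda=\cf(\kappa)$. Choose a base $B$ of cardinality $\lambda$ in which $I$ has cofinality $\lambda$. If $\lambda=\omega$, we take $B_0$. Otherwise, we take the union of an elementary chain of length $\lambda$ of bases of size at most $\lambda$, each step of which adds an element of $I$ above all the previous ones. Let $N\succ B$ be $\kappa^+$-saturated. By the second item of Lemma \ref{lem_sets} and saturation, for every $j\in I$ and every $s\in N$ with $s<b_j$, there are at least $\kappa$ elements of $P_j$ with label $s$.

Fix an increasing cofinal sequence $(j_\alpha)_{\alpha<\lambda}$ in $I$ and a cofinal subset $\set{a_\alpha}{\alpha<\lambda}$ of $A$. Let $A_\alpha$ be the set of predecessors of $a_\alpha$. By recursion on $\alpha<\lambda$, we will define sets $Y^\alpha\subseteq P_{j_\alpha}$ of size less than $\kappa$ and an increasing chain of injections $h_\alpha:E_\alpha\to A$, where
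\[ E_\alpha=\Bigl\{x\in B\Bigl[\bigcup_{\beta<\alpha}Y^\beta\Bigr] \Bigm| x<b_{j_\alpha}\Bigr\}. \]
Each $Y^\alpha$ will have at least $|A_\alpha|$ elements.

Suppose that we have reached stage $\alpha$. Since $\alpha<\cf(\kappa)$, the set $E_\alpha$ has fewer than $\kappa$ elements. It contains $E_\beta$ for all $\beta<\alpha$, so we can extend $\bigcup_{\beta<\alpha}h_\beta$ to an injection $h_\alpha:E_\alpha\to A$. If $\alpha=\beta+1$, then $Y^\beta\subseteq E_\alpha\setminus E_\beta$, so we can and do arrange that the range of $h_\alpha$ contains $A_\beta$.

If a code $\tuple{i,\bar x}$ belongs to $E_\alpha$, then so do its entries. Thus we may put
\[ S_\alpha=\set{\tuple{i,\bar x}\in E_\alpha}{i\leq l\textnormal{ and }A\models R_i(h_\alpha(\bar x))}. \]
Note that $0\notin S_\alpha$. Let $Y^\alpha\subseteq P_{j_\alpha}$ consist of one element with label $s$ for each $s\in S_\alpha$, together with $|A_\alpha|$ elements with label $0$. This completes the recursion.

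The set $Y=\bigcup_\alpha Y^\alpha$ is grounded. Let $K=B[Y]$ and $h=\bigcup_\alpha h_\alpha$. By Lemma \ref{lem_hull}, $K\models T_n$ and the elements $b_{j_\alpha}$ are cofinal in $K$. By Lemma \ref{lem_key}, $E_\alpha$ is the whole initial segment $[0,b_{j_\alpha})$ of $K$. Hence $h$ is a bijection from $K$ onto $A$, and $K$ is $\kappa$-like. Since $h^{-1}[A_\alpha]\subseteq E_{\alpha+1}$, the second item of the theorem holds.

By Lemma \ref{lem_key}, there is a formula $\sigma(z,s)$, depending only on $n$, such that $\sigma(c,s)$ expresses in $K$:
\[ s\neq0\ \wedge\ \exists j\in I\ \exists u\in Y_j\ \ (u\bmod b_j=s). \]
It defines the set $\bigcup_\alpha S_\alpha$. Every code $\tuple{i,\bar x}\in K$ belongs to some $E_\alpha$, so the first item holds as well.
\end{proof}

\section{The theory of $\kappa$-like models}

Let us apply Theorem \ref{th_main} to the problem of axiomatisation. Suppose that $\phi$ is a sentence in relation symbols $R_0,\ldots,R_l$, where $R_0$ is the distinguished order. Let $\phi^*$ be the arithmetical sentence stating that for some $z$, the relations $\sigma(z,\tuple{i,\bar x})$ make the universe into a model of $\phi$ in which $R_0$ is a linear order, and the $R_0$-predecessors of each element form a $<$-bounded set.

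\begin{theorem}\label{th_transfer}
For singular $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\phi$ has a $\kappa$-like model.
\item $T_n+\phi^*$ has a $\kappa$-like model.
\item $\IDelta_0+\phi^*$ has a $\kappa$-like model.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item implies the second by Theorem \ref{th_main}, and the second trivially implies the third. A $\kappa$-like model of $\phi^*$ defines a model of $\phi$ of size $\kappa$. In it, the predecessors of each element form a $<$-bounded set, so there are fewer than $\kappa$ of them.
\end{proof}

Let $\Valid_\kappa$ be the set of relational sentences true in all $\kappa$-like structures.

\begin{cor}\label{cor_equiv}
Let $\kappa$ be singular and let $U$ be a finitely axiomatisable theory between $\IDelta_0$ and $\PA$. The set of sentences true in all $\kappa$-like models of $U$ is many-one equivalent to $\Valid_\kappa$. In particular, this holds for $\Th_\kappa$.
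\end{cor}
\begin{proof}
Choose $n$ such that $T_n\vdash U$. By Theorem \ref{th_transfer}, $\phi\in\Valid_\kappa$ if and only if $\neg(\neg\phi)^*$ is true in all $\kappa$-like models of $U$. Conversely, $\psi$ is true in all such models if and only if the relational version of $\bigwedge U\rightarrow\psi$ is in $\Valid_\kappa$. For the last claim, recall that $\IDelta_0+\exp$ is finitely axiomatisable \cite{hp}.
\end{proof}

Thus, for singular $\kappa$, axiomatising $\kappa$-like models of arithmetic is exactly as hard as axiomatising arbitrary $\kappa$-like structures. The latter is a classical problem about the quantifier ``there exist at least $\kappa$ many''; see \cite{schmerl}. We do not decide whether $\Valid_\kappa$ is always computably enumerable when $\kappa$ is not a strong limit. We can show, however, that no single list of axioms works both in that case and for strong limits.

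\begin{theorem}\label{th_ram}
There is an instance $\rho_n$ of $\RAM$ such that for every singular $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is a strong limit.
\item Every $\kappa$-like model of $\IDelta_0$ satisfies $\RAM$.
\item Every $\kappa$-like model of $T_n$ satisfies $\rho_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\rho_n$ be the instance for the formula $\sigma(p,\tuple{1,x,x',y})$.

Suppose that $\kappa$ is a strong limit. Given an element $a$ of a $\kappa$-like model, put $\mu=|[0,a)|+\aleph_0$ and choose $b$ with more than $2^\mu$ predecessors. By the Erd\H{o}s--Rado theorem $(2^\mu)^+\to(\mu^+)^2_\mu$, every colouring of pairs from $[0,b)$ with colours below $a$ has a monochromatic triangle. So the first item implies the second, which clearly implies the third.

Suppose now that $2^\mu\geq\kappa$ for some $\mu<\kappa$. Choose distinct functions $f_\alpha:\mu\to2$ for $\alpha<\kappa$. Let $R_1(\alpha,\beta,\xi)$ mean that $\xi$ is the first point at which $f_\alpha$ and $f_\beta$ differ. This colouring has no monochromatic triangle, since three functions into $2$ cannot pairwise differ at one point. Apply Theorem \ref{th_main} to $(\kappa,<,R_1)$. In the resulting model $K$, the formula $\sigma(c,\tuple{1,x,x',y})$ defines a colouring of all pairs with no monochromatic triangle. Its colours lie in $h^{-1}[\mu]$, which is bounded by some $a\in K$. No $b$ works for this $a$, so $K\models\neg\rho_n$.
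\end{proof}

\begin{cor}\label{cor_zfc}
If $\ZFC$ is consistent, then the statement $\rho_1\in\Th_{\aleph_\omega}$ is independent of $\ZFC$, and no computable list of axioms can be proved in $\ZFC$ to axiomatise $\Th_{\aleph_\omega}$. The same holds for the theory $\bigcap_\kappa\Th_\kappa$ of all $\kappa$-like models.
\end{cor}
\begin{proof}
In a model of GCH, all singular cardinals are strong limits. Since $\PA\vdash\RAM$, the sentence $\rho_1$ belongs there to $\Th_\kappa$ for every $\kappa$. After adding $\aleph_{\omega+1}$ Cohen reals, $\aleph_\omega$ is not a strong limit, so $\rho_1\notin\Th_{\aleph_\omega}$. On the other hand, provability of $\rho_1$ from a given computable list is an arithmetical statement, which forcing does not affect.
\end{proof}

The corollary covers every computably presented family of schemes, whatever its form. The same forcing argument gives an independence result with no set-theoretic hypotheses.

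\begin{cor}
The theory $T_n+\UN$ does not prove $\RAM$. In particular, neither does $T_n+\GPHP$.
\end{cor}
\begin{proof}
In a forcing extension with $2^{\aleph_0}>\aleph_\omega$, the theory $T_n+\neg\rho_n$ has an $\aleph_\omega$-like model. That model satisfies $\UN$ and $\GPHP$ by Proposition \ref{prop_schemes}. Consistency of a theory is absolute.
\end{proof}

\section{The strength of $\GPHP$}

The results so far leave the possibility that $\GPHP$ axiomatises $\Th_\kappa$ for some $\kappa$ which is not a strong limit. In this section we exclude it, by showing that neither implication in Proposition \ref{prop_schemes} reverses.

\begin{theorem}\label{th_separation}
The theory $T_n+\GPHP$ does not prove $\UN$, and the theory $T_n+\CARD$ does not prove $\GPHP$.
\end{theorem}

The models will be countable, so the schemes have to be verified by symmetry rather than by counting. We will generate the models by copies of the integers. Such a copy can be enumerated once one of its elements is given, but none of its elements is distinguished.

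Let $B=B_0$, so that $I=\omega$, and let $N\succ B$ be $\aleph_1$-saturated. By saturation, for all $j,s\in\omega$ we can choose a set $Z_{j,s}\subseteq P_j$ of order type $\mathbb{Z}$ whose elements have label $s$. Let $J$ be either $\omega\times\omega$ or $\omega\times\{0\}$, and put
\[ Y=\bigcup_{(j,s)\in J}Z_{j,s},\qquad K=B[Y]. \]
All labels lie in $B$, so $Y$ is grounded and Lemma \ref{lem_key} applies. By Lemma \ref{lem_hull}, $K\models T_n$.

\begin{lemma}\label{lem_shift}
Let $(j,s)\in J$. Let $\pi$ be the permutation of $Y$ which sends each element of $Z_{j,s}$ to the next one and fixes all other elements. Then $F(\bar g)\mapsto F(\pi\bar g)$, for $F\in B$ and $\bar g$ from $Y$, is a well-defined automorphism of $K$.
\end{lemma}
\begin{proof}
We first show that for all $F\in B$ and $\bar g$,
\[ F(\bar g)=0\quad\textnormal{iff}\quad F(\pi\bar g)=0. \]
We use induction on the number of levels occurring in $\bar g$. The case of the empty tuple is trivial. Otherwise, let $\bar u$ list the entries of $\bar g$ of the highest level $i$, and let $\bar g'$ list the remaining ones. There is $F'\in B$ such that
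\[ F(\bar g)=F'(\tuple{\bar g'},\bar u),\qquad F(\pi\bar g)=F'(\tuple{\pi\bar g'},\pi\bar u). \]
The tuples $\bar u$ and $\pi\bar u$ have the same $b_i$-pattern and the same labels $\bar s\in B$. Apply Lemma \ref{lem_reduce} to $F'$, obtaining $G$. Then $F(\bar g)=0$ is equivalent to $G(\tuple{\bar g'},\bar s)=0$, and $F(\pi\bar g)=0$ is equivalent to $G(\tuple{\pi\bar g'},\bar s)=0$. These two conditions are equivalent by the induction hypothesis.

Now, any atomic statement about elements $F_1(\bar g),\ldots,F_k(\bar g)$ is equivalent to $F(\bar g)=0$ for a function $F\in B$ which also serves for $\pi\bar g$. Hence our map is well defined and preserves atomic formulae in both directions. It is onto, because $\pi$ is.
\end{proof}

For $i\in\omega$, let $X_i$ be the hull of the union of the sets $Z_{j,s}$ with $(j,s)\in J$ and $j,s<i$. Clearly $K=\bigcup_{i\in\omega}X_i$.

\begin{lemma}\label{lem_countable}
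The relation ``$i\in\omega$ and $x\in X_i$'' is definable in $(K,c)$. There is a formula $\theta$ such that for each $i\in\omega$, some $\theta_p$ defines in $K$ an injective function from $X_i$ into $\omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_key}, the cut $\omega$, the base $B$ and the relation $u\in Z_{j,s}$ (for $(j,s)\in J$) are definable in $(K,c)$. Since $\omega$ is definable, we can quantify in $K$ over sequences which are really finite. An element is in $X_i$ if and only if it equals $F(w)$ for some $F\in B$ and some finite sequence $w$ from the sets $Z_{j,s}$ with $j,s<i$. This proves the first claim.

Fix $i$, and let $q$ code a sequence containing one element of each of these finitely many sets. For $k\in\omega$, let $w_k$ be the increasing sequence of all elements which lie in the same set $Z_{j,s}$ as some entry of $q$ and are at most $k$ steps away from that entry in $Z_{j,s}$. Each $w_k$ is finite, and the function $k\mapsto w_k$ is definable from $c$ and $q$ by a formula independent of $i$.

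Every finite subset of the sets in question is contained in some $w_k$. Hence every $x\in X_i$ is of the form $\val(e)(w_k)$ with $e,k\in\omega$. Send $x$ to the least code $\tuple{e,k}$ of such a pair. This is the required injection, with the parameter $p=\tuple{c,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_separation}]
First let $J=\omega\times\omega$. By Lemma \ref{lem_countable}, $\UN$ fails in $K$ at $a=c$, where we take $X_i=\emptyset$ for nonstandard $i<c$.

To verify $\GPHP$, fix $a\in K$. Choose $j$ with $a\leq b_j$ and put $b=b_{j+1}$. Let $\theta$ be any formula and let $p\in K$ be such that
\[ K\models\forall x<b\ \exists y<a\ \ \theta(x,y,p). \]
The element $p$ lies in the hull of a finite subset of $Y$. Choose $s$ such that $Z_{j,s}$ is disjoint from that subset. Take any $x\in Z_{j,s}$. Since $x<b$, there is $y<a$ with $K\models\theta(x,y,p)$. By Lemma \ref{lem_key}, $y\in B[Y_{<j}]$. The automorphism of Lemma \ref{lem_shift} therefore fixes $p$ and $y$, and it moves $x$ to another element $x'<b$. Hence $K\models\theta(x',y,p)$, so $\theta_p$ does not inject $[0,b)$ into $[0,a)$.

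Now let $J=\omega\times\{0\}$. By Lemma \ref{lem_key}, the initial segment $[0,b_j)$ of $K$ is contained in $B[Y_{<j}]=X_j$. So by Lemma \ref{lem_countable}, a single formula injects every bounded initial segment into $[0,c)$, with a suitable parameter. Thus $\GPHP$ fails.

To verify $\CARD$, suppose that $K\models\forall x\,\exists y<a\ \theta(x,y,p)$. Choose $j$ with $a\leq b_j$ and $p\in B[Y_{<j}]$. Take $x\in Z_{j,0}$ and $y<a$ with $K\models\theta(x,y,p)$. As before, the shift of $Z_{j,0}$ fixes $p$ and $y$ and moves $x$. So $\theta_p$ does not inject $K$ into $[0,a)$.
\end{proof}

By Proposition \ref{prop_schemes}, $\UN$ is contained in $\Th_\kappa$ for every $\kappa$. We obtain the following conclusion.

\begin{cor}
Let $U$ be any set of sentences of bounded quantifier complexity which is consistent with $\PA$. Then there is a sentence which belongs to $\Th_\kappa$ for every $\kappa$ but is not provable in $\IDelta_0+\exp+U+\GPHP$. In particular, $\GPHP$ does not axiomatise $\Th_\kappa$ over $\IDelta_0+\exp$ for any $\kappa$.
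\end{cor}

\section{Appendix}

It remains to prove the two lemmata postponed in Section 3. In the first proof, blocks of quantifiers are treated as single quantifiers by means of coding.

\begin{proof}[Proof of Lemma \ref{lem_hull}]
Constant functions and projections show that $B\cup Y\subseteq K$. Since $F(\bar g)\leq F$, the base $B$ is cofinal in $K$. Let $f$ be primitive recursive or coded in $B$, let $F_1,\ldots,F_k\in B$, and let $\bar g$ be a tuple from $Y$ bounded by $d\in B$. The function $\bar x\mapsto f(F_1(\bar x),\ldots,F_k(\bar x))$, restricted to $\bar x<d$, is coded in $B$. This gives the closure properties. In particular, $K$ is a substructure of $N$.

Let $\psi(x,y)$ be a $\Pi_{n-1}$ formula. Then $\PA$ proves
\[ \forall d\ \exists F\ \forall x<d\ \ \bigl(\forall y\,\neg\psi(x,y)\ \vee\ \psi(x,F(x))\bigr). \]
This sentence is $\Pi_{n+2}$, so it holds in $B$. Suppose that $x\in K$ and $N\models\exists y\,\psi(x,y)$. Take $d\in B$ above $x$ and a corresponding $F\in B$. By elementarity, $N\models\psi(x,F(x))$, and we know that $F(x)\in K$. By the Tarski--Vaught test, $K\prec_n N$.

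Next, let $\psi$ be $\Pi_n$ and let $x\in B$. A witness for $\exists y\,\psi(x,y)$ in $B$ is a witness in $N$, and hence in $K$. A witness in $K$ is a witness in $N$, and then $B$ has one too, as $B\prec N$. Thus $B\prec_{n+1}K$.

Suppose that $\forall x\,\exists y\,\psi(x,y)$ belongs to $T$, where $\psi$ is $\Pi_n$. Then $T$ also contains the $\Pi_{n+2}$ sentence
\[ \forall d\ \exists F\ \forall x<d\ \ \psi(x,F(x)), \]
which therefore holds in $B$. As above, for each $x\in K$ we find $F\in B$ with $N\models\psi(x,F(x))$. Since $K\prec_n N$, we get $K\models\psi(x,F(x))$. Hence $K\models T_n$.

For the second part, assume that $K$ has no new elements below $c$. In both $B$ and $K$, the formula $V$ is functional, since this is a $\Pi_{n+1}$ consequence of $\PA$. For $e<c$ and $v\in B$, the statements $V(e,c,v)$ and $\exists w\,V(e,c,w)$ are absolute between $B$ and $K$. So $\val(e)$ is the same in both models. By cofinality, a subset of $B$ is bounded in $B$ exactly when it is bounded in $K$. Hence $I$ is also the same in both models, and $B=\set{\val(e)}{e\in I}$ is definable in $(K,c)$. It now suffices to relativise any given formula to this definition.
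\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_sets}]
For given defining formulae, the three items are first-order statements about $(B,c)$. So it is enough to work in $B_0$, where $I=\omega$. Note that Fact \ref{fact_ramsey} holds in $B_0$, as it is a $\Pi_2$ consequence of $\PA$.

Define a primitive recursive function with the parameter $c$ by
\[ r_0(b)=c,\qquad r_{i+1}(b)=R(b,c,r_i(b)). \]
Then $r_i(b)\geq c$ for all $i$. Let $b_0=c$. Given $b_j$, put $d_j=b_j\cdot(r_c(b_j)+1)$. Let $b_{j+1}$ be the least number greater than $d_j$, than $\val(j)$, and than the codes of all sequences of length at most $c$ with entries below $d_j$. Every element of $B_0$ is of the form $\val(j)$ with $j\in\omega$, so the $b_j$ are cofinal. This gives the first item.

Put $H^0_j=[b_j,d_j)$. This set is $(b_j,r_c(b_j))$-large. Suppose that $m\in\omega$ and that $H^m_j$ is $(b_j,r_{c-m}(b_j))$-large. Since $c$ is nonstandard, $c-m>0$. By Fact \ref{fact_ramsey}, $H^m_j$ has a $(b_j,r_{c-m-1}(b_j))$-large subset which is $(b_j,c)$-homogeneous for $\val(m)$. Let $H_j^{m+1}$ be such a subset with the least code. It exists, because the condition is $\Delta_1$ in the parameters $H^m_j$, $b_j$, $m$, $c$ and $\val(m)$. The second item is now clear. The third holds because every $F\in B_0$ equals $\val(m)$ for some $m\in\omega$.

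Finally, both recursions run along $I=\omega$, and their steps are definable from $c$. Every finite sequence from $B_0$ is coded in $B_0$. Therefore $b_j$, $d_j$ and $H^m_j$ can be defined by asserting the existence of finite sequences which obey the recursion equations. The resulting formulae depend only on $V$, and hence only on $n$.
\end{proof}

\end{document}
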